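# Sharp signal thresholds for the sparse Laplacian shrinkage estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Ma, Li and Zhang (2011) proved that the sparse Laplacian shrinkage (SLS) estimator equals its oracle counterpart under a two-sided sparse eigenvalue condition. We determine how much signal this property needs. Suppose that $d^o$ of the $p$ coefficients are nonzero, and let $c_*\le1$ be the lower sparse eigenvalue of order $d^*$. For sub-Gaussian errors, negligible Laplacian bias and $d^*/d^o\to\infty$, the suitably tuned global SLS minimizer has the oracle property once the nonzero coefficients exceed
$$(1+o(1))\,\sigma\,\frac{\sqrt{2\log p}+\sqrt{2\log d^o}}{\sqrt{nc_*}}.$$
No upper eigenvalue bound is needed, and no procedure can lower the constant uniformly over designs. With $d^*=3d^o$, the SLS stays within a factor of two of this level, but no fixed ratio $d^*/d^o$ suffices for it to reach the sharp constant. For Gaussian errors, we construct a different selector that reaches it at the identifiability limit $d^*=2d^o$.

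## 1. Introduction

Concave penalties can select the correct regression model without the irrepresentable condition required by the Lasso. Zhang (2010) established this for the minimax concave penalty (MCP). Huang, Ma, Li and Zhang (2011), hereafter HMLZ, added a graph Laplacian quadratic to the MCP and showed that the resulting SLS estimator coincides with the oracle Laplacian shrinkage estimator with high probability.

The natural benchmark for such a result is
$$T=\sigma\big(\sqrt{2\log p}+\sqrt{2\log d^o}\big)/\sqrt n,\tag{1.1}$$
the threshold for exact recovery in an orthogonal design [Butucea et al. (2018)]. Theorem 2 of HMLZ assumes that the sparse eigenvalues of order $d^*\ge(c^*/c_*+1/2)d^o$ lie in $[c_*,c^*]$. At the universal penalty level, it asks for coefficients of size at least $4(\sqrt{c^*}/c_*)\,\sigma\sqrt{(2/n)\log p}$. Zhang and Zhang (2012) connected local and global solutions, and Feng and Zhang (2019) removed the upper eigenvalue bound. These oracle results for the MCP keep the concavity of the penalty below a restricted eigenvalue, so the required signal grows like the reciprocal of that eigenvalue.

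For subset selection, the better order $T/\sqrt{c_*}$ is known up to constants. See Wainwright (2009), Shen, Pan and Zhu (2012), Zhang and Zhang (2012), Guo, Zhu and Fan (2020), Gao and Aragam (2025) and Zhang, Liu and Yang (2026). The result closest in form to ours is due to Rognon-Vael, Rossell and Zwiernik (2025). For Gaussian errors, their condition is at least $\sqrt6\,T$ divided by the square root of a minimal conditional eigenvalue. Exact constants have been found for special designs, including independent Gaussian predictors [Roy, Tewari and Zhu (2022)] and sparse Gram matrices [Jin, Zhang and Zhang (2014)]. We know of no earlier result giving the exact constant under a sparse eigenvalue condition alone, even without a Laplacian.

We prove the following.

- First, the global SLS minimizer has the oracle property for every concavity parameter under a one-sided eigenvalue condition. The order of this condition can be any fixed multiple of $d^o$ greater than two (Theorem 1).
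- Second, when $d^*/d^o\to\infty$, the signal level $(1+o(1))T/\sqrt{c_*}$ suffices for the SLS, for every design and for possibly dependent sub-Gaussian errors (Theorem 2).
- Third, for Gaussian errors, a Laplacian fit preceded by a different selection rule attains the same level with $d^*=2d^o$ (Theorem 3).
- Fourth, this level is minimax optimal, and the SLS itself cannot attain it when $d^*/d^o$ is bounded (Theorem 4).

Section 2 fixes the notation. Section 3 states the oracle properties and Section 4 the lower bounds. Section 5 discusses the limits of the results. The Appendix contains all proofs.

## 2. The sparse Laplacian shrinkage estimator

Let $y=X\beta^o+\varepsilon$, where $X$ is a deterministic $n\times p$ matrix with columns of squared length $n$. Let $\mathcal O$ be the support of $\beta^o$, and let $d^o=|\mathcal O|\ge1$. The SLS estimator is the global minimizer of
$$M(b)=\frac1{2n}\|y-Xb\|^2+\sum_{j=1}^p\rho(b_j)+\frac{\lambda_2}{2}b'Lb .\tag{2.1}$$
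Here $L$ is a signed graph Laplacian, of which we use only positive semidefiniteness. The MCP is $\rho(x)=\lambda_1|x|-x^2/(2\gamma)$ for $|x|\le\gamma\lambda_1$, and $\rho(x)=\gamma\lambda_1^2/2$ otherwise. We allow every $\gamma>0$.

Put $\Sigma=X'X/n$, $Q=\Sigma+\lambda_2L$ and $q=\max_jQ_{jj}$. The oracle estimator $\hat\beta^o$ and its target $\beta^*$ vanish off $\mathcal O$ and satisfy
$$\hat\beta^o_{\mathcal O}=Q_{\mathcal O}^{-1}X_{\mathcal O}'y/n,\qquad \beta^*_{\mathcal O}=Q_{\mathcal O}^{-1}\Sigma_{\mathcal O}\beta^o_{\mathcal O}.$$
The vector $e=\Sigma\beta^o-Q\beta^*$ vanishes on $\mathcal O$. The bias constants of HMLZ are given by $\lambda_2C_1=\|\beta^*-\beta^o\|_\infty$ and $\lambda_2C_2=\|e\|_\infty$.

For an integer $d^*\ge d^o$, which may exceed $p$, define
$$c_*=\inf_h\frac{h'Qh}{\|h\|^2},\qquad \kappa=\inf_h\frac{h'Qh}{\|h_{\mathcal O}\|^2},\tag{2.2}$$
where $h$ has at most $d^*-d^o$ nonzero entries outside $\mathcal O$. The constant $c_*$ is the one used by HMLZ, and $c_*\le\kappa\le q$. Like the conditional eigenvalue of Guo, Zhu and Fan (2020), $\kappa$ does not deteriorate merely because irrelevant predictors are collinear with each other. We assume $\kappa>0$.

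To measure the Laplacian bias, let $R(S)$ be the minimum of $(b-\beta^o)'\Sigma(b-\beta^o)+\lambda_2b'Lb$ over vectors $b$ supported in $S$. Set
$$\omega^2=\max_{\emptyset\ne B\subseteq\mathcal O^c}\frac{R(\mathcal O)-R(\mathcal O\cup B)}{|B|}.$$
The numerator is the maximum of $2e'h-h'Qh$ over $h$ supported in $\mathcal O\cup B$, and it is at most $\lambda_2\beta^{o\prime}L\beta^o$. Therefore
$$\omega^2\le\max\Big\{\frac{(\lambda_2C_2)^2}{c_*},\ \frac{\lambda_2\,\beta^{o\prime}L\beta^o}{d^*-d^o+1}\Big\}.\tag{2.3}$$
In particular, $\omega=0$ when $\lambda_2L\beta^o=0$.

The parameters $(\lambda_1,\gamma)$ enter our results through
$$\nu=\max(1,\gamma q),\qquad \tau=\lambda_1\sqrt{\gamma/\nu}.$$

## 3. Oracle properties

Let $\mathcal E$ be the event that $\hat\beta^o$ is the unique global minimizer of (2.1) and $\operatorname{sgn}\hat\beta^o=\operatorname{sgn}\beta^*$. Write $\beta^*_{\min}=\min_{j\in\mathcal O}|\beta^*_j|$. Any lower bound on $\beta^*_{\min}$ below holds if $\min_{j\in\mathcal O}|\beta^o_j|$ exceeds that bound by $\lambda_2C_1$. In that case $\mathcal E$ also gives $\operatorname{sgn}\hat\beta^o=\operatorname{sgn}\beta^o$.

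**Condition (A).** $\mathrm P\{u'\varepsilon>\sigma x\}\le e^{-x^2/2}$ for all unit vectors $u$ and all $x>0$.

HMLZ impose this bound on a finite range of $x$. We use the whole tail because a global minimizer competes with models of every size. For $\alpha\in(0,1/3]$, put
$$t=\frac{\sigma}{\sqrt n}\Big(\sqrt{2\log(p/\alpha)}+2\Big),\qquad r=\frac{\sigma}{\sqrt n}\sqrt{2\log(d^o/\alpha)}.$$

### 3.1. A one-sided eigenvalue condition

**Condition (B).** For some $\eta\in(0,1)$:

(i) $d^*\ge d^o+d^o/(1-\eta^2)$;

(ii) $\eta\tau\ge t+\omega$;

(iii) $\sqrt\kappa\,\beta^*_{\min}>\nu\tau/\sqrt{1-\eta^2}+r$.

**Theorem 1.** *Under Conditions (A) and (B), $\mathrm P(\mathcal E)\ge1-3\alpha$.*

For example, take $\gamma\le1/q$, $d^*=3d^o$ and $\tau=\sqrt2(t+\omega)$. The signal requirement becomes
$$\beta^*_{\min}>(2t+2\omega+r)/\sqrt\kappa .$$
Neither the order $d^*$ nor the tuning depends on a condition number.

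A restriction on $\omega$ is unavoidable. If $\sigma=0$, $\nu=1$ and $\omega>\tau$, adding the maximizing set $B$ to the oracle model lowers (2.1). If (2.1) is minimized only over vectors with at most $d^*-d^o$ nonzero entries, only sets with $|B|\le d^*-d^o$ occur in the proofs. Theorems 1 and 2 then hold with $\omega$ replaced by $\lambda_2C_2/\sqrt{c_*}$.

### 3.2. The sharp constant

**Condition (C).** For some integer $J\ge100$:

(i) $d^*\ge2J^2d^o$ and $\log(p/\alpha)\ge J^3$;

(ii) $\tau\ge\max\{(1+10/J)t,\ J\omega\}$;

(iii) $\sqrt\kappa\,\beta^*_{\min}\ge\nu\{(1+10/J)\tau+r\}$.

**Theorem 2.** *Under Conditions (A) and (C), $\mathrm P(\mathcal E)\ge1-5\alpha$.*

The numerical constants are not optimized. Taking $J$ large and fixed and $\alpha=1/\log p$ gives the asymptotic form of the theorem.

**Corollary 1.** *Assume Condition (A). Let $p\to\infty$, $d^*/d^o\to\infty$ and $\omega=o(T)$. Fix $\eta>0$, and choose $\gamma\le1/q$ and $\sqrt\gamma\,\lambda_1=(1+\eta)\sigma\sqrt{(2/n)\log p}$. If*
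$$\beta^*_{\min}\ge(1+2\eta)\,T/\sqrt\kappa,$$
*then $\mathrm P(\mathcal E)\to1$. In particular, this holds with $c_*$ in place of $\kappa$.*

The ratio $d^*/d^o$ may diverge arbitrarily slowly, and the tuning uses neither $d^o$ nor $\kappa$. The leading term of the signal requirement is smaller than in Theorem 2 of HMLZ by a factor of at least $4\sqrt{c^*/c_*}$, asymptotically.

Corollary 1 also covers positive definite $Q$, with smallest eigenvalue $c_{\min}$, by taking $d^*$ arbitrarily large. Theorem 1 of HMLZ treats this case with $\gamma>1/c_{\min}$. Its printed signal condition omits a term $\gamma\lambda_1$, which its proof uses and which is needed for $\hat\beta^o$ to be stationary. With that term restored, its leading factor is $1/c_{\min}$, whereas ours is $1/\sqrt{c_{\min}}$.

### 3.3. The smallest eigenvalue order

An eigenvalue condition of order $2d^o-1$ cannot ensure identifiability, since $X$ may then have a null vector with $2d^o$ nonzero entries. We now show that order $2d^o$ suffices for the sharp constant. Fix $c_0>0$ and $e_0\ge0$, and put
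$$\Lambda=\frac{64\log(2p)}{\alpha},\qquad \mu(d)=\sqrt{2\log(2p\Lambda^2)}+\sqrt{2\log\{(d+1)\Lambda^2\}}.$$

**Condition (D).** With $d^*=2d^o$, we have $c_*\ge c_0$, $\lambda_2C_2\le e_0$ and
$$\beta^*_{\min}\ge\frac{e_0}{c_0}+\frac{\sigma\mu(d^o)}{\sqrt{nc_0}}.$$

**Theorem 3.** *Let $\varepsilon\sim N(0,\sigma^2I)$. There is an estimator $\tilde\beta$, depending only on $y,X,\lambda_2L,\sigma,c_0,e_0$ and $\alpha$, such that $\mathrm P\{\tilde\beta=\hat\beta^o\}\ge1-\alpha$ for every $\beta^o$ satisfying Condition (D).*

If $p\to\infty$ and $\log(1/\alpha)=o(\log p)$, then $\sigma\mu(d^o)/\sqrt n=(1+o(1))T$. The estimator does not require $d^o$. It selects a sign pattern by a tournament of tests, in the manner of Birgé (1983), and then computes the Laplacian fit on that support. The tests come from the following result.

**Proposition 1.** *Let $H$ and $H'$ be unions of $N_1$ and $N_2$ convex subsets of $\mathbb R^n$, at distance at least $\Delta$ from each other. For $\theta\in[1/2,1]$, put*
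$$\mathcal B=(N_1N_2)^{(1-\theta)/(2\theta)}e^{-(1-\theta)\Delta^2/4}.$$
*For every $\varrho>0$, there is a test based on $Y\sim N(x,I)$ with error probability at most $2\varrho\mathcal B$ for $x\in H$ and at most $2\mathcal B/\varrho$ for $x\in H'$.*

The case $\theta=1/2$ is essentially the bound obtained by combining pairwise tests [Goldenshluger, Juditsky and Nemirovski (2015)]. The sharp constant requires $\theta>1/2$ in general. Our proof follows a functional of the type used by Gallager (1965) along a Brownian path. A related comparison for entropies of Gaussian mixtures is due to Aishwarya and Li (2024).

## 4. Lower bounds

**Theorem 4.** *Let $\varepsilon\sim N(0,\sigma^2I)$, $L=0$ and $p\to\infty$, and fix $\eta\in(0,1)$.*

(i) *Suppose $d^o\le p/2$, $d^*\ge2d^o$ and $d^*\log p=o(n)$. For any $c_0\in(0,1]$, possibly varying with $p$, there are designs with $c_*\ge(1-o(1))c_0$ for all supports of size $d^o$ such that the following holds. Over vectors with $d^o$ nonzero entries, all equal to $(1-\eta)T/\sqrt{c_0}$, the maximal error probability of every support estimator tends to one.*

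(ii) *Fix an integer $K\ge2$. Suppose $d^*=(K+1)d^o$, $\log d^o=o(\log p)$ and $n\ge p+2$. There are designs and coefficients with*
$$\min_{j\in\mathcal O}|\beta^o_j|\ge(1-\eta)\frac{K}{\sqrt{K^2-1}}\,\frac{T}{\sqrt{c_*}}$$
*for which, with probability tending to one, $\hat\beta^o$ minimizes (2.1) for no choice of $(\lambda_1,\gamma)$.*

Part (i) allows $p\gg n$ and shows that Corollary 1 and Theorem 3 have the optimal constant. Its design is a high-dimensional version of the equicorrelated example of Gao and Aragam (2025). Part (ii) shows that no fixed ratio can replace the assumption $d^*/d^o\to\infty$ in Corollary 1, even with data-dependent tuning.

The coefficient of the bias term $e_0/c_0$ in Condition (D) is also optimal. Take $p=2$ and two identical predictors joined by an edge of weight one, with $0<\lambda_2\le1$. Then $c_*=2\lambda_2$. The vectors $(b,0)'$ and $(0,b)'$ give the same distribution of $y$, and both satisfy $\beta^*_{\min}=\lambda_2C_2/c_*=b/(1+\lambda_2)$. Since $b>0$ is arbitrary, no coefficient below one is possible.

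## 5. Discussion

For the class of designs with a given lower sparse eigenvalue $c_*\le1$, the minimax signal threshold is that of an orthogonal design with $nc_*$ observations. The SLS attains it when the eigenvalue condition has order much larger than $d^o$, and a different selector attains it at order $2d^o$.

These are statistical results. They concern the global minimizer and do not replace the guarantees of HMLZ for a path-following solution or for sparse local minimizers. We give no efficient algorithm, and Gao and Aragam (2025) provide complexity-theoretic evidence that efficient selectors must pay an additional eigenvalue factor.

Optimality is meant in the worst case over designs and graphs, and a particular graph may permit weaker signals. The gain over HMLZ comes from a small $\gamma$ and applies when $c_*\le1$, which always holds if $\lambda_2=0$. If the Laplacian raises $c_*$ above one, their order $1/c_*$ can be the smaller of the two. We have not determined the exact constant of the SLS at a fixed ratio $d^*/d^o$, nor whether Theorem 3 extends to all errors satisfying Condition (A).

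## Appendix

### Preliminaries for Theorems 1 and 2

Write $s=d^o$, $m=d^*-s$ and $\sigma_n=\sigma/\sqrt n$. After changing the signs of predictors and of the matching rows and columns of $L$, assume $\beta^*_j>0$ on $\mathcal O$. Throughout, $A\subseteq\mathcal O$, $B\subseteq\mathcal O^c$, $k=|A|$ and $l=|B|$. Put
$$Z=\kappa^{-1/2}\begin{pmatrix}X/\sqrt n\\(\lambda_2L)^{1/2}\end{pmatrix},\qquad \zeta=\begin{pmatrix}\varepsilon/\sqrt n\\0\end{pmatrix}.$$
Let $V_B$ be the span of the columns of $Z$ indexed by $\mathcal O\cup B$. Let $P_B$ be the projection onto $V_B$, and set $\xi=\zeta-P_\emptyset\zeta$. Then
$$(y'/\sqrt n,\,0)'=\sqrt\kappa Z\beta^*+f+\zeta,$$
where $f\perp V_\emptyset$ is deterministic and $\|P_Bf\|^2=R(\mathcal O)-R(\mathcal O\cup B)\le\omega^2l$.

If $l\le m$ and $h$ is supported in $\mathcal O\cup B$, then $\|Zh\|\ge\|h_{\mathcal O}\|$. Hence there is a unique $w_{A,B}\in V_B$ with $\langle w_{A,B},Zh\rangle=\sum_{j\in A}h_j$ for all such $h$. This vector is additive in $A$. For $x\in V_B$ and $B\subseteq B'$ with $|B'|\le m$,
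$$\|w_{A,B}\|^2\le k,\qquad P_Bw_{A,B'}=w_{A,B},\qquad \sum_{j\in\mathcal O}\langle w_{j,B},x\rangle^2\le\|x\|^2.\tag{A.1}$$
Define $\mu=\sqrt\kappa\,\beta^*_{\min}/\nu$ and, for $j\in\mathcal O$,
$$c_j=\sqrt\kappa\,\hat\beta^o_j/\nu=\{\sqrt\kappa\,\beta^*_j+\langle w_{j,\emptyset},\zeta\rangle\}/\nu .$$

**Lemma 1.** *If $P$ projects onto a fixed subspace of dimension at most $d$, and $x\ge d\ge1$, then*
$$\mathrm P\{\|P\zeta\|>\sigma_n(\sqrt{2x}+2\sqrt d)\}\le e^{-x}.$$

*Proof.* Put $u=\sqrt{2x/d}\ge\sqrt2$. The unit sphere of the subspace has a $(1/u)$-net with at most $(1+2u)^d$ points. Some point of the net has inner product at least $\{1-1/(2u^2)\}\|P\zeta\|$ with $\zeta$. By Condition (A), outside an event of probability at most $e^{-x}$,
$$\frac{\|P\zeta\|}{\sigma_n\sqrt d}\le\frac{\sqrt{u^2+2\log(1+2u)}}{1-1/(2u^2)}\le(u+1)\Big(1+\frac2{3u^2}\Big)\le u+2.\qquad\square$$

Consider the events
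$$\Omega_1=\{\|P_B\xi\|\le t\sqrt l\ \text{ for all }B\},\qquad \Omega_2=\{\langle w_{j,\emptyset},\zeta\rangle\ge-r\ \text{ for all }j\in\mathcal O\}.$$
Lemma 1 with $d=l$ and $x=l\log(p/\alpha)$ gives $\mathrm P(\Omega_1^c)\le\sum_{l\ge1}\binom pl(\alpha/p)^l\le e^\alpha-1$. Condition (A) gives $\mathrm P(\Omega_2^c)\le\alpha$. On $\Omega_2$ we have $c_j\ge\mu-r/\nu$.

The next lemma is a rounding version of the exact relaxation of the $\ell_0$ penalty by Soubies, Blanc-Féraud and Aubert (2015).

**Lemma 2.** *Suppose $\min_jc_j>\tau$. Suppose also that, for all $(A,B)\ne(\emptyset,\emptyset)$ and all $h$ supported in $\mathcal O\cup B$ with $h_A=-c_A$,*
$$F(h):=\|Zh\|^2-2\langle Zh,f+\xi\rangle>\tau^2(k-l).\tag{A.2}$$
*Then $\mathcal E$ occurs.*

*Proof.* Since $\nu\ge\gamma\kappa$, we have $\hat\beta^o_j>\nu\tau/\sqrt\kappa\ge\gamma\lambda_1$ on $\mathcal O$. For $b\in\mathbb R^p$, put $h=\sqrt\kappa(b-\hat\beta^o)/\nu$. As $\nu\ge1$,
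$$2\{M(b)-M(\hat\beta^o)\}\ge G(b):=\nu F(h)+2\sum_j\rho(b_j)-s\gamma\lambda_1^2 .$$
Independently round each coordinate with $0<|b_j|<\gamma\lambda_1$ to $0$ or $\gamma\lambda_1\operatorname{sgn}b_j$, preserving its mean. Call the result $\tilde b$. Direct calculation gives $2E\rho(\tilde b_j)=2\rho(b_j)-\operatorname{Var}(\tilde b_j)/\gamma$. Hence
$$EG(\tilde b)-G(b)=\sum_j(Q_{jj}/\nu-1/\gamma)\operatorname{Var}(\tilde b_j)\le0 .$$
Let $A$ be the zero set of $\tilde b$ in $\mathcal O$, let $B$ be its support outside $\mathcal O$, and let $\tilde h$ correspond to $\tilde b$. Then $G(\tilde b)=\nu\{F(\tilde h)+\tau^2(l-k)\}$. By (A.2) this is positive, unless $A=B=\emptyset$. In that case it equals $\nu\|Z\tilde h\|^2$, which vanishes only if $\tilde b=\hat\beta^o$. If $b\ne\hat\beta^o$, then $\tilde b\ne\hat\beta^o$ with positive probability, so $G(b)>0$. $\square$

### Proof of Theorem 1

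On $\Omega_1\cap\Omega_2$ we have $c_j>\tau/\sqrt{1-\eta^2}$ and $\|P_B(f+\xi)\|\le\eta\tau\sqrt l$. For $h$ as in Lemma 2,
$$F(h)+\tau^2l\ge\|Zh\|^2-2\eta\tau\sqrt l\,\|Zh\|+\tau^2l\ge(1-\eta^2)\max\{\|Zh\|^2,\tau^2l\}.$$
If $k=0$ or $l>m$, the right side exceeds $\tau^2k$ because $(1-\eta^2)l>k$. Otherwise $\|Zh\|^2\ge\sum_{j\in A}c_j^2>\tau^2k/(1-\eta^2)$. Thus Lemma 2 applies. The failure probability is at most $e^\alpha-1+\alpha\le3\alpha$. $\square$

### Proof of Theorem 2

Put $\delta=1/J$. Condition (C) gives
$$r\le t\le\tau,\qquad t+\omega\le(1-\delta)\tau,\qquad \mu\ge(1+10\delta)\tau+r .$$
On $\Omega_1\cap\Omega_2$ we have $c_j\ge\mu-r>\tau$, and the vector $z_B=P_B(f+\xi)$ has norm at most $(1-\delta)\tau\sqrt l$.

Since $F(h)\ge-\|z_B\|^2\ge-(1-\delta)\tau^2l$, inequality (A.2) holds if $k=0$ or $l>Js$. If $l=0$, it follows from $F(h)\ge\sum_{j\in A}c_j^2$. It remains to treat $k\ge1$ and $1\le l\le Js$.

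Using $\langle w_{A,B},Zh\rangle=-\sum_{j\in A}c_j$ and completing the square gives $F(h)\ge-\Psi_B(A)$, where
$$\Psi_B(A)=\|z_B-\tau w_{A,B}\|^2-2\tau\sum_{j\in A}c_j .$$
We must show that $\Psi_B(A)<\tau^2(l-k)$. A union bound over all pairs $(A,B)$ would lose the constant. Step 1 replaces $w_{A,B}$ by a vector that does not depend on $B$. Step 2 shows that, for each $B$, only a few sets $A$ matter. The two steps adapt, respectively, the energy increment argument of weak regularity [Frieze and Kannan (1999)] and the counting method of Kleitman and Winston (1982).

*Step 1: a common vector.* For each $A$, choose $B_A$ to maximize $\|w_{A,B}\|^2-\delta^2|B|$ over $|B|\le m$, and put $\bar w_A=w_{A,B_A}$. Comparison with $B=\emptyset$ gives $|B_A|\le J^2s$. Hence $|B_A\cup B|\le m$ whenever $l\le Js$. By maximality and (A.1),
$$\|w_{A,B_A\cup B}-\bar w_A\|^2=\|w_{A,B_A\cup B}\|^2-\|\bar w_A\|^2\le\delta^2l .$$
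Projecting onto $V_B$ and using (A.1), we obtain
$$\|w_{A,B}-P_B\bar w_A\|\le\delta\sqrt l,\qquad \|\bar w_A\|^2\le k,\qquad P_\emptyset\bar w_A=w_{A,\emptyset}.\tag{A.3}$$

*Step 2: a small family of sets.* Fix $B$ with $1\le l\le Js$ and an integer $K>l$. We claim that there is a deterministic family $\mathcal A(B,K)$ of at most $(9J^5)^K$ subsets of $\mathcal O$ with the following property. For every $z\in V_B\cap V_\emptyset^\perp$ with $\|z\|\le\tau\sqrt l$, and every $A$ with $k=K-l$, some $A_0\in\mathcal A(B,K)$ is contained in $A$ and satisfies
$$\sum_{j\in A\setminus A_0}|\langle z-\tau w_{A_0,B},\,w_{j,B}\rangle|\le4\delta\tau K.\tag{A.4}$$

The ball in which $z$ ranges has a $\delta\tau\sqrt l$-net of at most $(3J)^l$ of its points. Let $\tilde z$ be a net point nearest to $z$. Start with $A_0=\emptyset$ and repeat the following.

1. Compute $g_j=\langle\tilde z-\tau w_{A_0,B},w_{j,B}\rangle$ for $j\in\mathcal O$.
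2. Let $I$ consist of the $J^2K$ indices in $\mathcal O\setminus A_0$ with the largest $|g_j|$, or of all these indices if there are fewer. Break ties by index.
3. If $|A\cap I|\le\delta^2K$, stop. Otherwise add $A\cap I$ to $A_0$.

By (A.1), $\|g\|\le\tau(\sqrt l+\sqrt k)\le\tau\sqrt{2K}$ at every stage. At termination, each $j\in A\setminus(A_0\cup I)$ therefore has $|g_j|\le\sqrt2\,\delta\tau$. The indices in $A\cap I$ contribute at most $\sqrt2\,\delta\tau K$ in total, by the Cauchy–Schwarz inequality. Replacing $\tilde z$ by $z$ adds at most $\delta\tau\sqrt{kl}\le\delta\tau K/2$. This proves (A.4).

There are fewer than $J^2$ stages at which $A_0$ grows. The output is determined by $\tilde z$ and the record of which members of each $I$ were added. After padding with zeros, this record is a binary string of length $J^4K$ with at most $K$ ones. The number of possible outputs is thus at most $(3J)^K(eJ^4)^K\le(9J^5)^K$, which proves the claim.

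*Step 3: two further events.* Let $\Pi_{B,A}$ be the projection onto $V_B+\operatorname{span}(\bar w_A)$. Then $\Pi_{B,A}\xi$ is the projection of $\zeta$ onto a fixed subspace of dimension at most $l+1$. Let $\Omega_3$ be the event that
$$\|\Pi_{B,A_0}\xi\|\le t\sqrt l+\delta\tau\sqrt K$$
for all $B$ and $K$ as in Step 2 and all $A_0\in\mathcal A(B,K)$. Apply Lemma 1 with $d=l+1$ and $x=l\log(p/\alpha)+K\log(18J^5)$. Its bound is at most the displayed one, because $2\sqrt{l+1}\le2\sqrt l+1$ and
$$\sigma_n\{1+\sqrt{2\log(18J^5)}\}\le\sigma_n\sqrt{2J}\le\delta\tau .$$
Consequently $\mathrm P(\Omega_3^c)\le\sum_{B\ne\emptyset}(\alpha/p)^l\sum_{K\ge1}2^{-K}\le e^\alpha-1$.

Let $\Omega_4$ be the event that, for all $A\subseteq\mathcal O$,
$$\langle\bar w_A,\ \nu^{-1}P_\emptyset\zeta+(1+\delta)\xi\rangle\ge-(1+\delta)\,r\,|A| .$$
The left side is a linear functional of $\zeta$ with norm at most $(1+\delta)\sqrt{|A|}$. Hence $\mathrm P(\Omega_4^c)\le\sum_{k\ge1}\binom sk(\alpha/s)^k\le e^\alpha-1$.

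*Step 4: conclusion.* Work on $\Omega_1\cap\dots\cap\Omega_4$. Given $(A,B)$, put $K=k+l$ and take $A_0$ from Step 2 with $z=z_B$. Write $k_0=|A_0|$, $\bar w=\bar w_{A_0}$ and $\Pi=\Pi_{B,A_0}$. Expanding the square and using (A.4),
$$\Psi_B(A)\le\Psi_B(A_0)+\{\tau^2-2\tau(\mu-r)\}(k-k_0)+8\delta\tau^2K.\tag{A.5}$$
By (A.3) and $\omega\le\delta\tau$,
$$\|z_B-\tau w_{A_0,B}\|\le\|\Pi\xi-\tau\bar w\|+2\delta\tau\sqrt l .$$
We also have $\sum_{j\in A_0}c_j\ge\mu k_0+\nu^{-1}\langle\bar w,P_\emptyset\zeta\rangle$. The inequality $(a+b)^2\le(1+\delta)(a^2+b^2/\delta)$ now gives
$$\Psi_B(A_0)\le(1+\delta)\{\|\Pi\xi\|^2+\tau^2k_0+4\delta\tau^2l\}-2\tau\mu k_0-2\tau\langle\bar w,\ \nu^{-1}P_\emptyset\zeta+(1+\delta)\xi\rangle .$$
On $\Omega_3$, $\|\Pi\xi\|^2\le t^2l+3\delta\tau^2K$. Using $\Omega_4$ and $r\le t\le\tau$, we get
$$\Psi_B(A_0)\le t^2l+\{\tau^2-2\tau(\mu-r)\}k_0+9\delta\tau^2K .$$
Together with (A.5), this yields
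$$\Psi_B(A)-\tau^2(l-k)\le\{t^2-(1-17\delta)\tau^2\}\,l+\tau\{(2+17\delta)\tau-2(\mu-r)\}\,k .$$
The first coefficient is negative because $(1+10\delta)^2(1-17\delta)>1$ for $0<\delta\le1/100$. The second is negative because $\mu-r\ge(1+10\delta)\tau$. Thus Lemma 2 applies, and the failure probability is at most $\alpha+3(e^\alpha-1)\le5\alpha$. $\square$

### Proof of Proposition 1

Let $\pi$ and $\pi'$ be finitely supported probability measures on $H$ and $H'$. Let $g$ and $g'$ be the corresponding Gaussian mixture densities. We first show that $\int\sqrt{gg'}\le\mathcal B$.

Write $\pi=\sum_i\pi_i$, with $\pi_i$ supported in the $i$th convex piece of $H$, and discard zero terms. For a standard Brownian motion $W$ in $\mathbb R^n$, put
$$L_i(u)=\int e^{\langle x,W_u\rangle-u\|x\|^2/2}\,d\pi_i(x).$$
Then $dL_i=L_i\langle x_i,dW\rangle$, where $x_i(u)$ is a convex combination of the support of $\pi_i$. In particular $x_i(u)\in H$. Define
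$$v_i=\frac{L_i^\theta}{\sum_jL_j^\theta},\quad \bar x=\sum_iv_ix_i,\quad D=\sum_iv_i\|x_i-\bar x\|^2,\quad \Phi=\frac1\theta\log\sum_iL_i^\theta .$$
Itô's formula gives
$$d\Phi=\langle\bar x,dW\rangle-\tfrac12\{\|\bar x\|^2+(1-\theta)D\}\,du .$$
Define the primed quantities from $\pi'$, using the same $W$. The positive process $U=e^{(\Phi+\Phi')/2}$ has drift equal to $U$ times
$$-\frac{\|\bar x-\bar x'\|^2}{8}-\frac{1-\theta}{4}(D+D')\le-\frac{1-\theta}4\sum_{i,j}v_iv_j'\|x_i-x_j'\|^2\le-\frac{(1-\theta)\Delta^2}{4}.$$
The first inequality uses $\theta\ge1/2$. It follows that $EU_1\le U_0e^{-(1-\theta)\Delta^2/4}$. Hölder's inequality gives $U_0\le(N_1N_2)^{(1-\theta)/(2\theta)}$. Since $\theta\le1$,
$$\int\sqrt{gg'}=E\Big\{\sum_iL_i(1)\sum_jL_j'(1)\Big\}^{1/2}\le EU_1\le\mathcal B .$$

Next consider the risk $\varrho^{-1}\int\psi g+\varrho\int(1-\psi)g'$ of a function $\psi:\mathbb R^n\to[0,1]$. Its minimum over $\psi$ is $\int\min(g/\varrho,\varrho g')\le\mathcal B$. The set of such $\psi$ is convex and weak-star compact in $L^\infty$. The risk is continuous and affine in $\psi$, and affine in $(\pi,\pi')$. By the minimax theorem of Sion (1958), a single $\psi$ has risk at most $\mathcal B$ for all $(\pi,\pi')$. Decide for $H'$ when $\psi(Y)\ge1/2$. This at most doubles each error probability. $\square$

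### Proof of Theorem 3

Represent a sign vector by a subset $S$ of $\{1,\dots,p\}\times\{\pm1\}$, and write $O(S)$ for its support. Call $S$ admissible if $Q_{O(S)\cup B}\succeq c_0I$ whenever $|B|\le|S|$. Put $a(d)=e_0/c_0+\sigma\mu(d)/\sqrt{nc_0}$.

For admissible $S$ and $\beta$ supported in $O(S)$, define $\beta^*$ and $e$ as in Section 2, using the set $O(S)$. Both are linear in $\beta$. The set
$$\Theta_S=\{\beta:\ \|e\|_\infty\le e_0,\ \ z\beta^*_j\ge a(|S|)\text{ for all }(j,z)\in S\}$$
is therefore convex. Under Condition (D), $\beta^o\in\Theta_{S^o}$, where $S^o$ is the sign pattern of its target.

*Separation.* Let $\beta\in\Theta_S$ and $\bar\beta\in\Theta_{\bar S}$ for distinct admissible sets. Put $C=S\cap\bar S$, $N=|S\triangle\bar S|$ and $h=\beta^*-\bar\beta^*$. Admissibility of the larger set gives $\|h\|_Q^2:=h'Qh\ge c_0\|h\|^2$. Counting the coordinates at which the signs differ gives $\|h\|\ge a(|C|)\sqrt N$.

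We have $\Sigma(\beta-\bar\beta)=Qh+e-\bar e$. Since $e$ vanishes on $O(S)$ and $\bar e$ on $O(\bar S)$, we have $|h'(e-\bar e)|\le e_0\sqrt N\|h\|$. Using $\Sigma\preceq Q$,
$$\|h\|_Q\,\frac{\|X(\beta-\bar\beta)\|}{\sqrt n}\ge h'\Sigma(\beta-\bar\beta)\ge\|h\|_Q\Big(\|h\|_Q-e_0\sqrt{N/c_0}\Big).$$
Consequently,
$$\|X(\beta-\bar\beta)\|\ge\sigma\mu(|C|)\sqrt N.\tag{A.6}$$

*The tests.* For each $k,l\ge0$ with $N=k+l\ge1$, there is a family $\mathcal R_{k,l}$ of at most $4^N\log(2p)$ subsets of the signed ground set with the following property. For any disjoint sets $A$ and $B$ of sizes $k$ and $l$, some $R\in\mathcal R_{k,l}$ contains $A$ and misses $B$. Indeed, there are at most $(2p)^N$ such pairs, and a uniformly random $R$ works for a given pair with probability $2^{-N}$. So $\lceil2^NN\log(2p)\rceil$ independent choices work for all pairs with positive probability.

Given $(C,k,l,R)$, let $H$ be the union of the convex sets $X\Theta_{C\cup A}/\sigma$ over admissible $C\cup A$ with $A\subseteq R\setminus C$ and $|A|=k$. Define $H'$ likewise, using sets $B$ of size $l$ disjoint from $R\cup C$. Then $N_1N_2\le(2p)^N$, and (A.6) allows $\Delta=\mu(|C|)\sqrt N$.

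Write $\mu(|C|)=\mu_1+\mu_2$ for the two terms in its definition, so that $\mu_1\ge\mu_2$. With $\theta=\mu_1/(\mu_1+\mu_2)$, the constant in Proposition 1 satisfies
$$\mathcal B\le\exp\Big\{\frac{(1-\theta)N}{4}\Big(\frac{\mu_1^2}{\theta}-(\mu_1+\mu_2)^2\Big)\Big\}=e^{-N\mu_2^2/4}=(|C|+1)^{-N/2}\Lambda^{-N}.$$
Choose $\varrho=(|C|+1)^{(l-k)/2}$. We obtain a test based on $y/\sigma$ with error probabilities at most
$$2\Lambda^{-N}(|C|+1)^{-k}\ \text{ on }H,\qquad 2\Lambda^{-N}(|C|+1)^{-l}\ \text{ on }H'.$$

*The tournament.* For each pair of distinct admissible sets, fix an order $(S,\bar S)$. Fix also a test with $C=S\cap\bar S$ that places $S$ in $H$ and $\bar S$ in $H'$, and let it decide the winner of the pair. If some set wins all its comparisons, let $\tilde\beta$ be the Laplacian fit on its support. Otherwise put $\tilde\beta=0$.

Consider the tests that have $S^o$ on the side $H$. For given $(k,l)$, the number of possible sets $C\subseteq S^o$ is $\binom{|C|+k}{k}\le(|C|+1)^k$. The same count applies to the side $H'$, with $l$ in place of $k$. Hence the probability that $S^o$ loses some comparison is at most
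$$2\sum_{N\ge1}(N+1)\,4^N\log(2p)\cdot2\Lambda^{-N}\le4\log(2p)\sum_{N\ge1}(8/\Lambda)^N\le\alpha .$$
If $S^o$ loses none, it is the unique overall winner and $\tilde\beta=\hat\beta^o$. $\square$

### Proof of Theorem 4

Put $s=d^o$, $t_0=\sqrt{2\log p}$ and $r_0=\sqrt{2\log s}$.

(i) Since $d^*\log p=o(n)$, there is an $(n-1)\times p$ matrix $U$ with entries $\pm(n-1)^{-1/2}$ such that $|\,\|Uh\|^2-1|\le\delta$ for all $d^*$-sparse unit vectors $h$, where $\delta\to0$ [Baraniuk et al. (2008)]. Its columns $u_j$ are unit vectors with pairwise inner products at most $\delta$ in absolute value. Take
$$X=\sqrt n\begin{pmatrix}\sqrt{c_0}\,U\\ \sqrt{1-c_0}\,\mathbf 1'\end{pmatrix},$$
so that $c_*\ge(1-\delta)c_0$.

Give the stated coefficient vectors the uniform prior. The Bayes rule for exact recovery is then maximum likelihood. Let $\varepsilon_-$ consist of the first $n-1$ errors. Exchanging $i\in\mathcal O$ for $j\notin\mathcal O$ strictly increases the likelihood if
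$$\langle u_j-u_i,\varepsilon_-\rangle/\sigma>(1+\delta)(1-\eta)(t_0+r_0).$$
By Slepian's inequality, comparing with standard normal variables of common correlation $\delta$,
$$\max_{j\notin\mathcal O}\langle u_j,\varepsilon_-\rangle/\sigma\ge t_0-o_P(t_0),\qquad \max_{i\in\mathcal O}\langle-u_i,\varepsilon_-\rangle/\sigma\ge r_0-o_P(t_0),$$
uniformly in $\mathcal O$. Thus the Bayes risk tends to one, and so does the minimax risk.

(ii) Let $v,v_0,v_1,\dots,v_p$ be orthonormal in $\mathbb R^n$, and let $\bar v=s^{-1}\sum_{j\in\mathcal O}v_j$. Define
$$u_j=v_j-\bar v\quad(j\in\mathcal O),\qquad u_j=v_j+\sqrt{\frac{K-2}{Ks}}\;v_0\quad(j\notin\mathcal O).$$
For small $\phi>0$, let the columns of $X$ be
$$x_j=\sqrt n\,\{\phi u_j+(1-\phi^2\|u_j\|^2)^{1/2}v\}.$$

Suppose $h$ has at most $Ks$ nonzero entries outside $\mathcal O$ and $\sum_jh_j=0$. With $h_+=\sum_{j\in\mathcal O}h_j$, we have $\|h\|^2\ge h_+^2\{1/s+1/(Ks)\}$. Therefore
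$$\Big\|\sum_jh_ju_j\Big\|^2=\|h\|^2-\frac{2h_+^2}{Ks}\ge\frac{K-1}{K+1}\|h\|^2 .$$
If $h$ is a unit vector with $h'\Sigma h=O(\phi^2)$, then $\sum_jh_j\to0$ as $\phi\to0$. Compactness thus gives $\liminf_{\phi\to0}c_*/\phi^2\ge(K-1)/(K+1)$ for each fixed $p$.

We let $\phi$ tend to zero sufficiently fast as $p\to\infty$. Set the nonzero coefficients equal to $\sigma a/(\phi\sqrt n)$, where $a=(1-\eta/2)t_0K/(K-1)$. Since $r_0=o(t_0)$, the stated signal bound holds for large $p$.

Let $B$ contain the $s$ indices $j\notin\mathcal O$ with the largest $\langle v_j,\varepsilon\rangle$. Since $\log s=o(\log p)$, these values sum to $\sigma st_0(1+o_P(1))$. Let $b$ be obtained by moving the coefficients of $\beta^o$ from $\mathcal O$ to $B$. As $\sum_{j\in\mathcal O}u_j=0$,
$$X(b-\beta^o)=\sigma a\sum_{j\in B}u_j+o(\sigma)v,\qquad \Big\|\sum_{j\in B}u_j\Big\|^2=\frac{2s(K-1)}K .$$
Also $\|y-X\hat\beta^o\|^2=\|\varepsilon\|^2-O_P(\sigma^2s)$. It follows that
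$$\frac{\|y-Xb\|^2-\|y-X\hat\beta^o\|^2}{\sigma^2s}=\frac{2(K-1)}Ka^2-2at_0+o_P(t_0^2)=-\eta at_0+o_P(t_0^2).$$
This is negative with probability tending to one.

On that event, suppose $\hat\beta^o$ minimizes (2.1) for some $(\lambda_1,\gamma)$. Its entries on $\mathcal O$ are almost surely nonzero, and the gradient of the squared loss vanishes in those coordinates. Hence $\rho'(\hat\beta^o_j)=0$ on $\mathcal O$, and its penalty is $s\gamma\lambda_1^2/2$. The penalty of $b$ is no larger, so $M(b)<M(\hat\beta^o)$, a contradiction. $\square$
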